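\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title[Inverse problem for Hardy kernel matrices]{The inverse spectral problem for Hardy kernel matrices}
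\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse spectral problem for Hardy kernel matrices away from zero. Every bounded invertible self-adjoint operator, after the addition of a direct summand of arbitrarily small norm, is unitarily equivalent to a Hardy kernel matrix with a smooth, bounded and integrable symbol. For positive operators the symbol can be taken non-negative. We also prove that the boundedness of these matrices cannot be characterised by testing the symbol on sets or on reproducing kernels.
\end{abstract}

\maketitle

\section{Introduction}

Given a real-valued $\varphi\in L^1(\bbR)$, put
$$
k(x,y)=\frac1{2\pi\sqrt{xy}}\int_{-\infty}^\infty\varphi(t)(x/y)^{-it}dt,\quad x,y>0.
$$
This function is Hermitian and homogeneous of degree $-1$. It is called the \emph{Hardy kernel} with the \emph{symbol} $\varphi$, and it gives rise to two operators:
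\begin{itemize}
\item the matrix $K(\varphi)=\{k(n,m)\}_{n,m=1}^\infty$ in $\ell^2=\ell^2(\bbN)$;
\item the integral operator $T(\varphi)$ with the kernel $k$ in $L^2(1,\infty)$.
\end{itemize}
The second one is a Wiener--Hopf operator in the variable $\log x$. It is bounded exactly when $\varphi\in L^\infty$. In that case, for $\varphi\neq0$, its spectrum is an interval and is purely absolutely continuous (a.c.) by Rosenblum's theorem \cite{R}.

Pushnitski \cite[Theorem 2.2]{P} transferred much of this picture to the matrices. Suppose that $\varphi\neq0$ is bounded and non-negative, and that
\begin{equation}
\int_{-\infty}^\infty\varphi(t)(\log(2+\abs{t}))^\delta dt<\infty\quad\text{for some }\delta>2.
\label{eq:log}
\end{equation}
Then $K(\varphi)$ is bounded, it has the same essential spectrum as $T(\varphi)$, and its a.c.\ part is unitarily equivalent to $T(\varphi)$. He also showed that eigenvalues may appear, and asked which symbols give bounded matrices.

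Here we consider the whole class of bounded Hardy kernel matrices and ask which operators it contains. We will show that, even for smooth symbols which are small in $L^1\cap L^\infty$:
\begin{itemize}
\item outside a neighbourhood of zero, $K(\varphi)$ can be \emph{any} bounded self-adjoint operator, up to unitary equivalence;
\item if $\varphi\geq0$, the only further restriction is positivity;
\item the boundedness of $K(\varphi)$ is not equivalent to any condition of Carleson type on the measure $\varphi(t)dt$.
\end{itemize}

Some comments on earlier work are in order. Sufficient conditions for boundedness go back to \cite[Chapter 9]{HLP}. Brevig, Perfekt and Pushnitski \cite{BPP} analysed the symbols $2\alpha/(\alpha^2+t^2)$, for which there is no singular continuous spectrum and there are finitely many eigenvalues above the a.c.\ spectrum. The model for our main theorem is the solution of the inverse spectral problem for Hankel operators by Megretskii, Peller and Treil \cite{MPT}. Their answer includes a balance condition on the spectral multiplicities at $\lambda$ and $-\lambda$. No such condition appears here.

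For $\varphi\geq0$, the boundedness problem is the Carleson measure problem for the Hardy space $\mathcal H^2$ of Dirichlet series \cite{HLS}, with the measure placed on the critical line. For measures of bounded support, Carleson's condition is necessary and sufficient; see Olsen and Saksman \cite{OS}. All the phenomena found below come from symbols of unbounded support.

\section{Main results}

For $a\in\ell^2$ let $F_a(t)=\sum_n a_nn^{-\frac12+it}$. By the Montgomery--Vaughan mean value theorem \cite{MV}, for every interval $\mathcal I$ we have
\begin{equation}
\int_{\mathcal I}\abs{F_a(t)}^2dt\leq\sum_{n=1}^\infty\abs{a_n}^2\Bigl(\frac{\abs{\mathcal I}}n+C\Bigr),
\label{eq:MV}
\end{equation}
so the series converges locally in $L^2$. On finitely supported vectors,
$$
\jap{K(\varphi)a,a}=\frac1{2\pi}\int_{-\infty}^\infty\varphi(t)\abs{F_a(t)}^2dt.
$$
Inner products are linear in the first argument. Our main result is as follows.

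\begin{theorem}\label{thm1}
Let $B$ be a bounded self-adjoint operator with a bounded inverse in a separable Hilbert space, and let $\eps>0$. Then there is a real-valued $\varphi\in C^\infty(\bbR)$ with $\norm{\varphi}_{L^1}+\norm{\varphi}_{L^\infty}<\eps$ such that $K(\varphi)$ is bounded and unitarily equivalent to
$$
B\oplus B_0,\quad\text{where }\norm{B_0}<\eps.
$$
If $B$ is positive, one can take $\varphi\geq0$.
\end{theorem}

\begin{remark*}
1. Thus, for every bounded self-adjoint $B$, invertible or not, and every $\delta>0$, there is a Hardy kernel matrix whose spectral part outside $[-\delta,\delta]$ is unitarily equivalent to that of $B$. The equivalence is exact: no compact or trace class error is involved.

2. A neighbourhood of zero has to be excluded. By the Szeg\H{o} type theorem \cite[Theorem 2.1]{P} and the min-max principle, $K(\varphi)$ is not compact unless $\varphi=0$. Also, if $\varphi\geq0$, then zero is in the essential spectrum of $K(\varphi)$, because $k(n,n)\to0$. We do not describe the summand $B_0$.

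3. These two remarks give a classification up to approximation. A positive semi-definite operator in $\ell^2$ is a norm limit of operators unitarily equivalent to matrices $K(\varphi)$, $\varphi\geq0$, if and only if zero belongs to its essential spectrum.
\end{remark*}

We turn to boundedness. Call $\kappa\in\ell^2$ a \emph{multiplicative vector} if $\kappa_1=1$ and $\kappa_{nm}=\kappa_n\kappa_m$ for all $n,m$. The vectors $\{n^{-w}\}$, $\Re w>1/2$, which represent the reproducing kernels of $\mathcal H^2$, are of this kind.

\begin{theorem}\label{thm2}
There exist a smooth non-negative $\varphi\in L^1\cap L^\infty$ and a constant $M$ such that $K(\varphi)$ is unbounded, although:
\begin{enumerate}
\item[(i)] $\int\varphi\abs{F_\kappa}^2dt\leq M\norm{\kappa}^2$ for every multiplicative vector $\kappa$;
\item[(ii)] every Borel set $E\subset\bbR$ has a Borel subset $E'$ with $\int_{E'}\varphi\geq\frac12\int_E\varphi$ and $\norm{K(\mathbf 1_{E'}\varphi)}\leq M$.
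\end{enumerate}
\end{theorem}

By (i), the reproducing kernel thesis fails for Carleson measures of $\mathcal H^2$. It was shown in \cite{BPP} that reproducing kernels need not give the exact norm of a composition operator on $\mathcal H^2$; here they fail to detect unboundedness. Property (ii) rules out all conditions on sets, including those modelled on Carleson's boxes, Chang's open sets \cite{Ch} and Stegenga's capacities \cite{St}.

\begin{corollary}\label{cor}
There is no function $c$ from the Borel subsets of $\bbR$ to $[0,\infty]$ with the following property: for $0\leq\psi\in L^1$, the matrix $K(\psi)$ is bounded if and only if, for some $M_\psi>0$, one has $\int_E\psi\leq M_\psi c(E)$ for all $E$.
\end{corollary}

\begin{proof}
Suppose that such $c$ exists. Then there is $M_0$ such that $\int_E\psi\leq M_0c(E)$ for all $E$ whenever $\psi\geq0$ and $\norm{K(\psi)}\leq1$. Indeed, otherwise we could find such symbols $\psi_m$ and sets $E_m$ with $\int_{E_m}\psi_m>4^mc(E_m)$. Since $\norm{\psi_m}_{L^1}\leq2\pi\norm{K(\psi_m)}$, the symbol $\sum2^{-m}\psi_m$ would be integrable and give a bounded matrix, while violating the condition.

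For the symbol of Theorem~\ref{thm2} we now get $\int_E\varphi\leq2\int_E\mathbf 1_{E'}\varphi\leq2MM_0c(E)$ for all $E$. This is a contradiction, since $K(\varphi)$ is unbounded.
\end{proof}

This answers the question of \cite{P} in a negative sense: a criterion of either customary form does not exist. We do not offer a criterion of another form.

\section{Examples}

In these examples $\varphi$ is the non-negative symbol given by Theorem~\ref{thm1} with $\eps=1/2$, so the spectrum of $T(\varphi)$ lies in $[0,1/2]$.

\begin{example}
Let $B$ be the multiplication by the variable in $L^2(\mu)$, where $\mu$ is the Cantor measure on $[1,2]$. Above $1/2$, the spectrum of $K(\varphi)$ is a Cantor set and is purely singular continuous.
\end{example}

\begin{example}
If $\mu$ is the Lebesgue measure on $[1,2]$ instead, then $K(\varphi)$ has a band of a.c.\ spectrum which $T(\varphi)$ does not have. Direct sums give any multiplicity. Thus both spectral conclusions of \cite[Theorem 2.2]{P} can fail if \eqref{eq:log} is dropped and only boundedness is assumed.
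\end{example}

\begin{example}
Diagonal operators $B$ give eigenvalues with arbitrarily prescribed positions in $[1,2]$ and arbitrary multiplicities. In particular, a Hardy kernel matrix can have an isolated eigenvalue of infinite multiplicity, or a dense set of eigenvalues in an interval.
\end{example}

\section{Key notation and the outline of the proof}

Following Bohr (see \cite{HLS}), we use the compact group $\bbT^\infty$ of completely multiplicative functions $\chi:\bbN\to\bbT$. We write $F_a(\chi)=\sum_na_n\chi(n)n^{-1/2}$ and identify $t\in\bbR$ with $\chi_t(n)=n^{it}$. A function $\psi\geq0$ on $\bbR$ with $\int\ps\,dt=2\pi$ will be called a \emph{density}; it is identified with the probability measure $\psi(t)dt/2\pi$.

Let $\sigma$ be a probability measure on $\bbT^\infty$ such that $a\mapsto F_a$ extends to a bounded operator $J_\sigma:\ell^2\to L^2(\sigma)$. Let $\Theta_\sigma$ be the orthogonal projection in $L^2(\sigma)$ onto the functions of mean zero. Set
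$$
K_\sigma=J_\sigma^*J_\sigma,\qquad u_\sigma=J_\sigma^*1=K_\sigma e_1,\qquad
N_\sigma=J_\sigma^*\Theta_\sigma J_\sigma=K_\sigma-\jap{\cdot,u_\sigma}u_\sigma,
$$
where $e_1=(1,0,0,\dots)$. Then $\jap{N_\sigma a,a}$ is the variance of $F_a$. For a bounded compactly supported density $\psi$, the operator $J_\psi$ is bounded by \eqref{eq:MV}, and $K_\psi=K(\psi)$. For a family of densities $\psi_\alpha$ we write $J_\alpha$ for $J_{\psi_\alpha}$, and so on. We denote by $\Omega_{\alpha\beta}:L^2(\psi_\beta)\to L^2(\psi_\alpha)$ the rank one operator which sends a function to the constant equal to its mean.

Both theorems rest on the following statement. It says that the vectors $u_\alpha$ can imitate any reasonable family of reproducing kernels of the Fock space.

\begin{proposition}\label{prp}
Let $y_1,y_2,\dots$ be a finite or infinite sequence in a complex Hilbert space, such that $\sup_\beta\abs{\jap{y_\beta,y_\alpha}}<\infty$ for each $\alpha$. Let $0<\eps<1$. Then there exist $\gamma>1/\eps$ and smooth densities $\psi_\alpha\leq\eps$ such that for all $\alpha$ and $\beta$
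\begin{equation}
\norm{J_\alpha J_\beta^*-g_{\alpha\beta}\Omega_{\alpha\beta}}\leq\eps\abs{g_{\alpha\beta}},
\qquad g_{\alpha\beta}=\gamma\exp\jap{y_\beta,y_\alpha}.
\label{eq:main}
\end{equation}
Each $u_\alpha$ is within distance $\eps$ of a multiplicative vector. Each $\psi_\alpha$ is supported in an interval $[R_\alpha,2R_\alpha]$, where $R_{\alpha+1}>2R_\alpha$ and $R_1$ is as large as we wish.
\end{proposition}

It is essential that the error in \eqref{eq:main} is a relative one. The idea of using the independence of the numbers $\log p$ to locate a universal kernel inside a space of Dirichlet series was used by McCarthy and Shalit \cite{McS} for complete Pick spaces.

To prove Theorem~\ref{thm1}, we write $B$ as an almost diagonal matrix indexed by a subset of $\bbZ^2$. To each index $j$ we attach a point $z_j$ of a Hilbert space. A density attached to $z_j$ produces a diagonal entry, and a density attached to a point near $(z_j+z_k)/2$ produces the entry $(j,k)$, with a phase of our choice. All errors are estimated in an algebra of matrices with polynomial off-diagonal decay, of the kind studied by Jaffard \cite{J}. A fixed point argument then removes them.

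To prove Theorem~\ref{thm2}, we take the $y_\alpha$ to be the vertices of a cube of high dimension, placed far from the origin.

\section{Proof of Proposition~\ref{prp}}

Let $\xi$ be a completely multiplicative function with $\abs{\xi(p)}<1$ for all primes $p$, and $\xi(p)=0$ for all but finitely many of them. Let $\nu_\xi$ be the measure on $\bbT^\infty$ obtained by multiplying the Haar measure by the product of Poisson kernels
$$
\Phi_\xi(\chi)=\prod_p\frac{1-\abs{\xi(p)}^2}{\abs{\chi(p)-\xi(p)}^2}.
$$
Then $\int\chi(n)d\nu_\xi=\xi(n)$. Hence $u_{\nu_\xi}$ is the multiplicative vector $\kappa_\xi=\{\overline{\xi(n)}n^{-1/2}\}$, and
$$
F_{\kappa_\xi}(\chi)=\prod_p\bigl(1-\overline{\xi(p)}\chi(p)/p\bigr)^{-1}.
$$
Fix $w\in C_0^\infty(1,2)$ with $w\geq0$ and $\int w=1$. Let $\psi_{\xi,R}$ be the density proportional to $w(t/R)\Phi_\xi(\chi_t)$. The first lemma is a relative of the scaling argument in \cite[Theorem 2.3]{P}, where $\Phi_\xi$ is absent.

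\begin{lemma}\label{lma.lim}
The operator $J_{\nu_\xi}$ is bounded. As $R\to\infty$, we have $\norm{\psi_{\xi,R}}_{L^\infty}\to0$, $\psi_{\xi,R}\to\nu_\xi$ weakly as measures on $\bbT^\infty$, and $\norm{K(\psi_{\xi,R})-K_{\nu_\xi}}\to0$.
\end{lemma}

\begin{proof}
The measures $R^{-1}w(t/R)dt$ converge weakly to the Haar measure: on the non-trivial characters $(n/m)^{it}$ this is the Riemann--Lebesgue lemma. Since $\Phi_\xi$ is continuous, we obtain the weak convergence and the bound $\psi_{\xi,R}\leq C_\xi/R$. In particular, the matrix entries converge.

If $a$ is supported on $n\geq Y$, then \eqref{eq:MV} gives
$$
\jap{K(\psi_{\xi,R})a,a}\leq C_\xi(1/Y+1/R)\norm{a}^2.
$$
In the limit, the same bound holds for $\nu_\xi$ without the term $1/R$. Taking $Y=1$ shows that $J_{\nu_\xi}$ is bounded. Since the matrices are positive semi-definite, their parts outside the top left $Y\times Y$ corner have norm $O((1/Y+1/R)^{1/2})$. The norm convergence follows.
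\end{proof}

Denote $\Delta(\xi)=\prod_p\bigl(1+2(1-\abs{\xi(p)}^2)p^{-2}\bigr)-1$.

\begin{lemma}\label{lma.var}
{\rm(i)} Let $f(\chi)=\prod_p(1-z_p\chi(p))^{-1}$ be a finite product with $\abs{z_p}\leq1/p$. With respect to $\nu_\xi$, its mean is $\mu=\prod_p(1-z_p\xi(p))^{-1}$ and its variance is at most $\Delta(\xi)\abs{\mu}^2$.

{\rm(ii)} For any $\sigma$ with bounded $J_\sigma$ we have
$\norm{J_\sigma N_{\nu_\xi}J_\sigma^*}\leq\Delta(\xi)\norm{J_\sigma\kappa_\xi}^2$.
\end{lemma}

\begin{proof}
(i) The variables $\chi(p)$ are independent. Using the identity
$$
\abs{1-z\chi}^{-2}=\frac1{1-\abs{z}^2}\Re\frac{1+z\chi}{1-z\chi},\quad\abs{\chi}=1,
$$
and the Poisson formula in each variable, we get
$$
\int\abs{f}^2d\nu_\xi=\abs{\mu}^2\prod_p\frac{1-\abs{z_p\xi(p)}^2}{1-\abs{z_p}^2}\leq\abs{\mu}^2(1+\Delta(\xi)).
$$

(ii) Let $Y$ exceed all primes with $\xi(p)\neq0$. Let $\Pi_Y$ be the projection in $\ell^2$ onto the integers with no prime factor above $Y$. Let $k_\chi$ be the vector with the entries $\overline{\chi(n)}n^{-1/2}$ on these integers and zero elsewhere. For $h\in L^2(\sigma)$ we have $\Pi_YJ_\sigma^*h=\int h(\chi)k_\chi\,d\sigma(\chi)$. By (i),
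$\jap{N_{\nu_\xi}k_\chi,k_\chi}\leq\Delta(\xi)\abs{F_{\kappa_\xi}(\chi)}^2$. The Cauchy--Schwarz inequality now gives
$$
\norm{N_{\nu_\xi}^{1/2}\Pi_YJ_\sigma^*h}^2\leq\Delta(\xi)\norm{J_\sigma\kappa_\xi}^2\norm{h}^2.
$$
It remains to let $Y\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp}]
Use the Gram--Schmidt process to pass to coordinates $y_\beta=(y_{\beta b})_{b\geq1}$ with $y_{\beta b}=0$ for $b>\beta$. Each basis vector is a finite combination of the $y_\alpha$, so $M_b=\sup_\beta\abs{y_{\beta b}}$ is finite for each $b$. Let $P$ be a large parameter. In this proof the constants in $O(\cdot)$ are absolute.

\emph{The construction.} Let $\calP_0$ be the set of primes $p\leq P$, and put $R_0=1$. We choose $\calP_1,R_1,\calP_2,R_2,\dots$ in this order. The set $\calP_b$, $b\geq1$, is a finite block of consecutive primes. It lies to the right of the previous blocks and of the number $2^bP(2+2R_{b-1})$, and is so long that
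$$
H_b:=\sum_{p\in\calP_b}\frac1p\geq1+4M_b^2.
$$
Let $\omega(p)=\pm1$ alternate along the primes, and define
$$
\xi_\beta(p)=
\begin{cases}
1-1/P,&p\in\calP_0,\\
\omega(p)\overline{y_{\beta b}}/\sqrt{H_b},&p\in\calP_b,\ b\geq1,\\
0,&\text{otherwise.}
\end{cases}
$$
This function involves only the blocks $\calP_0,\dots,\calP_\beta$, and $\Delta(\xi_\beta)=O(1/P)$. Write $\nu_\beta$ and $\kappa_\beta$ for $\nu_{\xi_\beta}$ and $\kappa_{\xi_\beta}$. We set
$$
\psi_\beta=\psi_{\xi_\beta,R_\beta},\qquad
\gamma=\prod_{p\leq P}\bigl(1-(1-1/P)^2/p\bigr)^{-1}.
$$
Note that $\gamma\to\infty$ as $P\to\infty$. By Lemma~\ref{lma.lim}, the requirements $\psi_\beta\leq\eps$, $\norm{u_\beta-\kappa_\beta}\leq\eps$ and $R_\beta>2R_{\beta-1}$ are met if $R_\beta$ is large. We will impose two more conditions on $R_\beta$.

\emph{Controlling later indices.} For $\beta\geq\alpha$, let $F_\beta^\alpha$ be the part of the Euler product $F_{\kappa_\beta}$ taken over $\calP_0\cup\dots\cup\calP_\alpha$. Its mean with respect to $\nu_\alpha$ is
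$$
\gamma\exp\Bigl(\sum_{b=1}^\alpha\sum_{p\in\calP_b}\frac{y_{\beta b}\overline{y_{\alpha b}}}{pH_b}+O(1/P)\Bigr)=g_{\alpha\beta}(1+O(1/P)).
$$
So, by Lemma~\ref{lma.var}(i),
\begin{equation}
\norm{F^\alpha_\beta/g_{\alpha\beta}-1}_{L^2(\nu_\alpha)}=O(P^{-1/2}),\quad\beta\geq\alpha.
\label{eq:model}
\end{equation}
The functions $F_\beta^\alpha/g_{\alpha\beta}$, $\beta\geq\alpha$, are known once $\calP_\alpha$ has been chosen. They form a bounded equicontinuous family on a finite-dimensional torus, and weak convergence of measures is uniform on such families. We can therefore take $R_\alpha$ so large that \eqref{eq:model} holds with $\psi_\alpha$ in place of $\nu_\alpha$, for all $\beta\geq\alpha$ at once.

The later blocks have little effect on the support of $\psi_\alpha$. Indeed, for $b>\alpha$ and $0\leq t\leq2R_\alpha$, partial summation gives
$$
\Bigl\lvert\sum_{p\in\calP_b}\omega(p)p^{-1+it}\Bigr\rvert\leq\frac{2+t}{\min\calP_b}\leq\frac{2^{-b}}P.
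$$
Hence $F_{\kappa_\beta}=F_\beta^\alpha(1+O(1/P))$ there, and we conclude that
\begin{equation}
\norm{J_\alpha\kappa_\beta-g_{\alpha\beta}}=O(P^{-1/2})\abs{g_{\alpha\beta}},\quad\beta>\alpha.
\label{eq:later}
\end{equation}

\emph{Controlling earlier indices.} Splitting $L^2(\psi_\beta)$ into constants and functions of mean zero, we find
\begin{equation}
\norm{J_\alpha J_\beta^*-g_{\alpha\beta}\Omega_{\alpha\beta}}
\leq\norm{J_\alpha u_\beta-g_{\alpha\beta}}+\norm{J_\alpha N_\beta J_\alpha^*}^{1/2}.
\label{eq:split}
\end{equation}
Let $\alpha<\beta$ and $R_\beta\to\infty$. By Lemma~\ref{lma.lim}, $u_\beta\to\kappa_\beta$ and $N_\beta\to N_{\nu_\beta}$ in norm. By \eqref{eq:later} and Lemma~\ref{lma.var}(ii), the limit of the right side of \eqref{eq:split} is $O(P^{-1/2})\abs{g_{\alpha\beta}}$.

For $\alpha=\beta$, the right side of \eqref{eq:split} is a norm continuous function of $K_\beta$, because
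\begin{align*}
\norm{J_\beta u_\beta-g_{\beta\beta}}^2&=\jap{K_\beta u_\beta,u_\beta}-2g_{\beta\beta}\norm{u_\beta}^2+g_{\beta\beta}^2,\\
\norm{J_\beta N_\beta J_\beta^*}&=\norm{K_\beta^{1/2}N_\beta K_\beta^{1/2}}.
\end{align*}
Its limit is the same expression for the measure $\nu_\beta$. This is $O(P^{-1/2})g_{\beta\beta}$ by \eqref{eq:model} and Lemma~\ref{lma.var}(ii).

Thus we can take $R_\beta$ so large that the left side of \eqref{eq:split} is $O(P^{-1/2})\abs{g_{\alpha\beta}}$ for all $\alpha\leq\beta$. The case $\alpha>\beta$ follows by taking adjoints. For $P$ sufficiently large we obtain \eqref{eq:main} and $\gamma>1/\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

By scaling, we may assume that $\norm{B^{-1}}=1$. Let $\eta>0$ be small and put $\tau=e^{-1/\eta}\leq\eta^2$. In this section all constants depend only on $\norm{B}$.

For $j,k\in\bbZ^2$, let $\abs{j-k}$ be the $\ell^1$ distance, and define
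$$
q_{jj}=1,\qquad q_{jk}=\tau(1+\abs{j-k})^{-3}\quad(j\neq k).
$$
One checks directly that
\begin{equation}
q_{jl}q_{lk}\leq q_{jk},\qquad\min\{q_{jl},q_{lk}\}\leq8q_{jk}.
\label{eq:q1}
\end{equation}
The second inequality gives $q_{jl}q_{lk}\leq8q_{jk}(q_{jl}+q_{lk})$. Hence for $1\leq s\leq4$
\begin{equation}
\sum_{l\neq j,k}(q_{jl}q_{lk})^s\leq C\tau^sq_{jk}^s,\qquad\sum_l(q_{jl}q_{lk})^s\leq Cq_{jk}^s.
\label{eq:q2}
\end{equation}
For a matrix $Y$ indexed by a subset of $\bbZ^2$, put $\norm{Y}_*=\sup_{j,k}\abs{Y_{jk}}/q_{jk}^3$. Then $\norm{Y}\leq C\norm{Y}_*$ and $\norm{YY'}_*\leq C\norm{Y}_*\norm{Y'}_*$.

\begin{lemma}\label{lma.nf}
The operator $B$ is unitarily equivalent to a matrix in $\ell^2(I)$, $I\subset\bbZ^2$, whose diagonal part $B^{\rm d}$ satisfies
$$
1\leq\abs{B_{jj}}\leq\norm{B},\qquad\norm{B-B^{\rm d}}_*\leq\eta^2.
$$
\end{lemma}

\begin{proof}
Divide $[-\norm B,-1]\cup[1,\norm B]$ into finitely many intervals of length at most $\eta^2(\tau/8)^3$. Split the corresponding spectral subspaces into cyclic ones. On each cyclic subspace, $B$ is a finite or infinite Jacobi matrix. Its diagonal entries lie in the relevant interval, and its off-diagonal entries do not exceed the length of that interval in modulus. Index the $i$th Jacobi matrix by consecutive points of $\{i\}\times\bbN$.
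\end{proof}

We identify $B$ with this matrix. From now on the indices $j,k,l$ run over $I$.

\subsection*{The densities}
Put $d_{jk}=-8\log q_{jk}$. By \eqref{eq:q1}, this is a metric. It is also conditionally negative definite. Indeed, this is true of the indicator of $j\neq k$, and it is true of $\log(1+\abs{j-k})$, since
$$
\log(1+r)=\int_0^\infty(1-e^{-sr})e^{-s}\frac{ds}s
$$
and $e^{-s\abs{j-k}}$ is positive definite. Fix $o\in I$. By Schoenberg's theorem \cite{Sch}, there are vectors $z_j$ in a real Hilbert space with $\norm{z_j-z_k}^2=d_{jk}$ and $z_o=0$. The triangle inequality for $d$ gives $0\leq\jap{z_j,z_k}\leq d_{jo}$.

Order $I$ in any way. Our indices $\alpha$ are of two kinds:
\begin{itemize}
\item \emph{vertices} $\alpha=(j,j,0)$, also denoted by $j$, with $y_\alpha=z_j$;
\item \emph{edges} $\alpha=(j,k,\theta)$, where $j<k$ and $\theta\in\{0,\pi/2,\pi,3\pi/2\}$, with
$$
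y_\alpha=\tfrac12(z_j+z_k)+i\theta(z_j-z_k)/d_{jk}
$$
in the complexified space.
\end{itemize}
The bound on $\jap{z_j,z_k}$ shows that these vectors, enumerated in any order, satisfy the hypothesis of Proposition~\ref{prp}. We apply it with $\eta^2$ in place of $\eps$.

For $\alpha=(j,k,\theta)$ and $\beta=(j',k',\theta')$, define
$$
q_\alpha=q_{jk},\qquad Q(\alpha,\beta)=q_{jj'}q_{jk'}q_{kj'}q_{kk'},\qquad L_\alpha=q_\alpha g_{\alpha\alpha}^{-1/2}J_\alpha.
$$
Keeping only the real parts of the vectors, we have
$$
\norm{y_\alpha-y_\beta}^2\geq\tfrac14(d_{jj'}+d_{jk'}+d_{kj'}+d_{kk'}-d_{jk}-d_{j'k'}),
$$
and therefore
\begin{equation}
\frac{\abs{g_{\alpha\beta}}}{\sqrt{g_{\alpha\alpha}g_{\beta\beta}}}=e^{-\norm{y_\alpha-y_\beta}^2/2}\leq\frac{Q(\alpha,\beta)}{q_\alpha q_\beta}.
\label{eq:ov}
\end{equation}
Together with \eqref{eq:main}, this gives
\begin{equation}
\norm{L_\alpha L_\beta^*}\leq2Q(\alpha,\beta),\qquad\norm{L_\alpha L_\beta^*\Theta_\beta}\leq\eta^2Q(\alpha,\beta).
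\label{eq:LL}
\end{equation}

\subsection*{Weighted norms}
For $l\in I$ and $\alpha=(j,k,\theta)$, put
$$
h_l(\alpha)=q_{jk}\,q_{jl}\,q_{kl}\,(q_{jl}+q_{kl}).
$$
At a vertex, $h_l(j)=2q_{jl}^3$.

\begin{lemma}\label{lma.key}
For all $l$ and $\alpha$ we have $\sum_\beta Q(\alpha,\beta)q_\beta^{-1}h_l(\beta)\leq Ch_l(\alpha)$.
\end{lemma}

\begin{proof}
By the symmetry in $j'$ and $k'$, the sum is at most
$$
C\Bigl(\sum_{j'}q_{jj'}q_{kj'}q_{j'l}^2\Bigr)\Bigl(\sum_{k'}q_{jk'}q_{kk'}q_{k'l}\Bigr).
$$
The first factor is at most $Cq_{jl}q_{kl}$, by the Cauchy--Schwarz inequality and \eqref{eq:q2}. In the second factor we use $q_{jk'}q_{kk'}\leq8q_{jk}(q_{jk'}+q_{kk'})$ and \eqref{eq:q2}, which gives the bound $Cq_{jk}(q_{jl}+q_{kl})$.
\end{proof}

For $a\in\ell^2$ let $\norm{a}_l=\sup_\alpha\norm{L_\alpha a}/h_l(\alpha)\in[0,\infty]$. For a bounded operator $Z$ in $\ell^2$, let $\norm{Z}_\sharp$ be the least $M\geq\norm{Z}$ such that $\norm{Za}_l\leq M\norm{a}_l$ for all $l$ and all $a$ with $\norm{a}_l<\infty$. This norm is submultiplicative. It is also lower semicontinuous under convergence in the operator norm, so the triangle inequality applies to series and integrals.

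Let $v_j=L_j^*1$, and let $V:\ell^2(I)\to\ell^2$ send the $j$th basis vector to $v_j$. By \eqref{eq:main} and \eqref{eq:LL}, $\abs{\norm{v_j}^2-1}\leq\eta^2$ and $\abs{\jap{v_k,v_j}}\leq2q_{jk}^4$. Thus $V$ is bounded, and $G=V^*V$ satisfies $\norm{G-1}_*\leq C\eta^2$. Expanding in a power series, we get
\begin{equation}
\norm{G^{-1/2}-1}_*\leq C\eta^2.
\label{eq:G}
\end{equation}
The operator $U=VG^{-1/2}$ is an isometry.

\begin{lemma}\label{lma.norms}
{\rm(i)} The operator $\mathbf La=\{q_\alpha^{-1/2}L_\alpha a\}_\alpha$ from $\ell^2$ to $\bigoplus_\alpha L^2(\psi_\alpha)$ has norm at most $C$. If $\abs{c_\alpha}\leq M/q_\alpha$, then the series $\sum_\alpha c_\alpha L_\alpha^*L_\alpha$ converges strongly, and its $\sharp$-norm is at most $CM$.

{\rm(ii)} If $\abs{c_j}\leq M$, then $\norm{\sum_jc_jL_j^*\Theta_jL_j}_\sharp\leq CM\eta^2$.

{\rm(iii)} We have $\norm{VYV^*}_\sharp\leq C\norm{Y}_*$ and $\norm{V^*ZV}_*\leq C\norm{Z}_\sharp$. The same is true with $U$ in place of $V$.
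\end{lemma}

\begin{proof}
(i) The blocks of $\mathbf{LL}^*$ have norms at most $2Q(\alpha,\beta)(q_\alpha q_\beta)^{-1/2}$. By Lemma~\ref{lma.key}, the Schur test with the weight $h_o(\alpha)q_\alpha^{-1/2}$ applies, so $\norm{\mathbf L}\leq C$. The series equals $Z=\mathbf L^*\operatorname{diag}(q_\alpha c_\alpha)\mathbf L$, and
$$
\norm{L_\alpha Za}\leq2M\norm{a}_l\sum_\beta Q(\alpha,\beta)q_\beta^{-1}h_l(\beta)\leq CMh_l(\alpha)\norm{a}_l.
$$

(ii) Argue in the same way, using the second estimate in \eqref{eq:LL}.

(iii) We have
\begin{equation}
\abs{\jap{a,v_j}}\leq\norm{L_ja}\leq2q_{jl}^3\norm{a}_l.
\label{eq:coef}
\end{equation}
By \eqref{eq:q2}, it follows that $\abs{(YV^*a)_j}\leq C\norm{Y}_*h_l(j)\norm{a}_l$. Now $\norm{L_\alpha v_j}\leq2Q(\alpha,j)$ and Lemma~\ref{lma.key} give the first estimate. The single term $\beta=l$ in Lemma~\ref{lma.key} shows that $\norm{v_l}_l\leq C$. Applying \eqref{eq:coef} to $a=Zv_l$, we get the second estimate. To pass to $U$, use \eqref{eq:G}.
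\end{proof}

\subsection*{The symbols}
Let $\calX$ be the set of Hermitian matrices $X$ indexed by $I$ with $\norm{X}_*\leq\eta$. For $X\in\calX$, define
$$
c_j=B_{jj}+X_{jj}\quad\text{for vertices},\qquad
c_{(j,k,\theta)}=q_{jk}^{-4}\bigl(\Re(e^{-i\theta}X_{jk})\bigr)_+\quad\text{for edges}.
$$
On edges we have $0\leq c_\alpha\leq\eta/q_\alpha$ and
\begin{equation}
\sum_\theta c_{(j,k,\theta)}\,q_{jk}^4e^{i\theta}=X_{jk}.
\label{eq:phase}
\end{equation}
Put
$$
\varphi_X=\sum_\alpha c_\alpha q_\alpha^2g_{\alpha\alpha}^{-1}\psi_\alpha.
$$
The sum is locally finite, so $\varphi_X$ is smooth. If $B$ is positive, then $\varphi_X\geq0$. By \eqref{eq:ov} with $\beta=o$, we have $g_{\alpha\alpha}^{-1}\leq\gamma^{-1}q_{jo}^4q_{ko}^4q_{jk}^{-2}$. Using \eqref{eq:q1}, we obtain
\begin{equation}
\norm{\varphi_X}_{L^1}+\norm{\varphi_X}_{L^\infty}
\leq\frac C\gamma\sum_{j,k}\frac{q_{jo}^4q_{ko}^4}{q_{jk}}
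\leq\frac C\gamma\sum_{j,k}q_{jo}^3q_{ko}^3\leq C\eta^2.
\label{eq:small}
\end{equation}
Comparing matrix entries, we see that $K(\varphi_X)=\sum_\alpha c_\alpha L_\alpha^*L_\alpha$. This operator is bounded by Lemma~\ref{lma.norms}. Let $D=\operatorname{diag}(c_j)$.

\begin{lemma}\label{lma.first}
We have $K(\varphi_X)=UDU^*+K'$, where
$$
\norm{K'}_\sharp\leq C\eta,\qquad\norm{D+U^*K'U-B^{\rm d}-X}_*\leq C\eta^2.
$$
\end{lemma}

\begin{proof}
Since $L_j^*L_j=\jap{\cdot,v_j}v_j+L_j^*\Theta_jL_j$, we can write
$$
K(\varphi_X)=VDV^*+\sum_jc_jL_j^*\Theta_jL_j+K^{\rm e},
$$
where $K^{\rm e}$ is the sum over the edges. By Lemma~\ref{lma.norms} and \eqref{eq:G}, we have $\norm{K^{\rm e}}_\sharp\leq C\eta$ and $\norm{K'-K^{\rm e}}_\sharp\leq C\eta^2$. It remains to show that $V^*K^{\rm e}V$ differs from the off-diagonal part of $X$ by $O(\eta^2)$ in the $*$-norm. Its entry $(l,l')$ is
$$
\sum_{\text{edges }\alpha}c_\alpha\jap{L_\alpha v_{l'},L_\alpha v_l},
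$$
and we may assume $l\leq l'$.

Consider first $\alpha=(l,l',\theta)$; such edges occur only if $l<l'$. We have
\begin{gather*}
\norm{y_\alpha-z_l}^2=\norm{y_\alpha-z_{l'}}^2=d_{ll'}/4+\theta^2/d_{ll'},\\
\operatorname{Im}\jap{z_{l'}-z_l,y_\alpha}=\theta,\qquad d_{ll'}\geq8/\eta.
\end{gather*}
Since $L_\alpha v_l=L_\alpha L_l^*1$, the estimate \eqref{eq:main} yields
$$
\jap{L_\alpha v_{l'},L_\alpha v_l}=q_{ll'}^4\bigl(e^{i\theta}e^{-\theta^2/d_{ll'}}+O(\eta^2)\bigr)=q_{ll'}^4(e^{i\theta}+O(\eta)).
$$
By \eqref{eq:phase}, these four edges contribute $X_{ll'}+O(\eta^2q_{ll'}^3)$.

For any other edge $(j,k,\theta)$, at least one of $j,k$ lies outside $\{l,l'\}$. By \eqref{eq:q1}, $q_{jk}\geq(q_{jl}q_{lk}q_{jl'}q_{l'k})^{1/2}$. So the corresponding term is at most
$$
4\eta\,q_{jk}^{-1}(q_{lj}q_{jl'})^2(q_{lk}q_{kl'})^2\leq4\eta\,(q_{lj}q_{jl'})^{3/2}(q_{lk}q_{kl'})^{3/2}
$$
in modulus. By \eqref{eq:q2}, the sum of these terms is $O(\eta\tau^{3/2}q_{ll'}^3)$.
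\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $K=K(\varphi_X)$. Let $\Gamma$ be the positively oriented boundary of the complex $1/2$-neighbourhood of $[-\norm B,-1]\cup[1,\norm B]$. It encloses all the numbers $c_j$, but not zero. Let $\Pi$ be the spectral projection of $K$ corresponding to the interior of $\Gamma$. By Lemma~\ref{lma.first}, the spectrum of $K$ is within $C\eta$ of the set $\{0\}\cup\{c_j\}$. Therefore
\begin{equation}
\norm{K(1-\Pi)}\leq C\eta.
\label{eq:rest}
\end{equation}

For $\lambda\in\Gamma$, the resolvent
$$
(\lambda-UDU^*)^{-1}=\lambda^{-1}+U\bigl((\lambda-D)^{-1}-\lambda^{-1}\bigr)U^*
$$
has $\sharp$-norm $O(1)$. Hence the Neumann series in $K'$ for $(\lambda-K)^{-1}$ converges in this norm. It gives $\norm{\Pi-UU^*}\leq C\eta$, and
$$
U^*(\lambda-K)^{-1}U=(\lambda-D)^{-1}+(\lambda-D)^{-1}U^*K'U(\lambda-D)^{-1}+O(\eta^2)
$$
in the $*$-norm. Integrate this over $\Gamma$, first as it stands and then multiplied by $\lambda$. Since
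$$
\frac1{2\pi i}\oint_\Gamma\frac{d\lambda}{(\lambda-c_j)(\lambda-c_k)}=0,\qquad
\frac1{2\pi i}\oint_\Gamma\frac{\lambda\,d\lambda}{(\lambda-c_j)(\lambda-c_k)}=1,
$$
we obtain, again in the $*$-norm,
$$
S:=U^*\Pi U=1+O(\eta^2),\qquad U^*K\Pi U=D+U^*K'U+O(\eta^2).
$$
As $\norm{\Pi-UU^*}<1$, the operator $W=\Pi US^{-1/2}$ is a unitary map from $\ell^2(I)$ onto $\Ran\Pi$. Thus the restriction of $K$ to $\Ran\Pi$ is unitarily equivalent to the Hermitian matrix $\mathcal F(X)=W^*KW$. By Lemmas~\ref{lma.first} and \ref{lma.nf},
$$
\norm{\mathcal F(X)-B-X}_*\leq C\eta^2.
$$
For small $\eta$, the map $X\mapsto X+B-\mathcal F(X)$ therefore sends $\calX$ into itself.

The set $\calX$ is convex, and it is compact and metrisable in the topology of entrywise convergence. The map $\mathcal F$ is continuous in this topology. Indeed, if $X_n\to X$, then each $c_\alpha$ converges. So the uniformly bounded operators $\mathbf L^*\operatorname{diag}(q_\alpha c_\alpha)\mathbf L$ converge strongly. Since their spectra stay away from $\Gamma$, the operators $\Pi$ converge strongly too, and hence so do $S^{-1/2}$ and $\mathcal F(X_n)$.

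By the Schauder--Tychonoff theorem, there is $X\in\calX$ with $\mathcal F(X)=B$. Take $\varphi=\varphi_X$, and let $B_0$ be the restriction of $K$ to $\Ran(1-\Pi)$. If $\eta$ is small enough, then \eqref{eq:small} and \eqref{eq:rest} give the required bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

\begin{lemma}\label{lma.cube}
For each $n\in\bbN$ there is a non-negative $\varphi_n\in C_0^\infty(\bbR)$, supported as far to the right as we wish, with $\norm{\varphi_n}_{L^1}+\norm{\varphi_n}_{L^\infty}\leq1$ and with the following properties:
\begin{enumerate}
\item[(a)] $\norm{K(\varphi_n)}\geq\frac12(1+e^{-1})^n$;
\item[(b)] $\jap{K(\varphi_n)\kappa,\kappa}\leq2(2e^{-1/2})^n\norm{\kappa}^2$ for all multiplicative vectors $\kappa$;
\item[(c)] every Borel set $E$ has a Borel subset $E'$ with $\int_{E'}\varphi_n\geq\frac12\int_E\varphi_n$ and $\norm{K(\mathbf 1_{E'}\varphi_n)}\leq5$.
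\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\{0,1\}^n$, let $y_\alpha\in\bbR^n$ have the coordinates $\sqrt2(\alpha_i+3^i)$, $i=1,\dots,n$. Apply Proposition~\ref{prp} to these $2^n$ vectors and put
$$
\varphi_n=\sum_\alpha\psi_\alpha/g_{\alpha\alpha},\qquad v_\alpha=u_\alpha/\sqrt{g_{\alpha\alpha}}.
$$
We keep $n$ fixed and let $\eps\to0$. Then $\varphi_n\to0$ in $L^1$ and in $L^\infty$. By \eqref{eq:main}, $\norm{N_\alpha}\leq\eps g_{\alpha\alpha}$, and so
\begin{equation}
\Bigl\lVert K(\varphi_n)-\sum_\alpha\jap{\cdot,v_\alpha}v_\alpha\Bigr\rVert\to0,\qquad
\jap{v_\beta,v_\alpha}\to e^{-\norm{y_\alpha-y_\beta}^2/2}.
\label{eq:cube}
\end{equation}

(a) The limiting Gram matrix is the $n$th tensor power of the $2\times2$ matrix with $1$ on the diagonal and $e^{-1}$ off it. Its norm is $(1+e^{-1})^n$.

(b) To a multiplicative vector $\kappa$ associate the square summable family $Y(\kappa)=\{\kappa_p^m/\sqrt m\}$, indexed by primes $p$ and by $m\geq1$. The Euler product gives $\jap{\kappa,\kappa'}=\exp\jap{Y(\kappa),Y(\kappa')}$. Hence
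$$
\frac{\abs{\jap{\kappa,\kappa'}}^2}{\norm{\kappa}^2\norm{\kappa'}^2}=e^{-\norm{Y(\kappa)-Y(\kappa')}^2}.
$$
Let $\kappa_\alpha$ be a multiplicative vector within distance $\eps$ of $u_\alpha$, and let $Y_\alpha=Y(\kappa_\alpha)$. By \eqref{eq:cube}, we have $\norm{Y_\alpha-Y_\beta}\to\norm{y_\alpha-y_\beta}$ and, uniformly in $\kappa$,
$$
\frac{\jap{K(\varphi_n)\kappa,\kappa}}{\norm{\kappa}^2}\leq\sup_Y\sum_\alpha e^{-\norm{Y-Y_\alpha}^2}+o(1).
$$
The supremum may be taken over the convex hull of the $Y_\alpha$. There, each $\norm{Y-Y_\alpha}^2$ is a polynomial in the barycentric coordinates of $Y$ and the mutual distances of the $Y_\alpha$. So the supremum converges to the same quantity for the points $y_\alpha$. For the cube the sum factorises, and this quantity equals
$$
\Bigl(\sup_{s\in\bbR}2e^{-1/2}e^{-s^2}\cosh(\sqrt2s)\Bigr)^n=(2e^{-1/2})^n.
$$

(c) The numbers $\norm{y_\alpha}^2$ are distinct integers. So, when the masses $m_\alpha=2\pi/g_{\alpha\alpha}$ are listed in decreasing order, each is at most half of the previous one. Let $t_\alpha=\frac1{2\pi}\int_E\psi_\alpha\in[0,1]$. Going through the list, keep the indices $\alpha$ until the sum of their $t_\alpha$ first reaches $1$, or until the list ends. Let $E'$ be the part of $E$ in the supports of the retained $\psi_\alpha$.

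If some indices were discarded, let $m$ be the last retained mass. Then $\int_{E'}\varphi_n\geq m$, while $\int_{E\setminus E'}\varphi_n\leq m/2+m/4+\dots\leq m$. So $\int_{E'}\varphi_n\geq\frac12\int_E\varphi_n$ in all cases.

Finally, $J_\alpha a=\jap{a,u_\alpha}1+\Theta_\alpha J_\alpha a$, which gives
$$
\norm{K(\mathbf 1_E\psi_\alpha/g_{\alpha\alpha})}\leq2t_\alpha\norm{v_\alpha}^2+2\eps.
$$
The retained $t_\alpha$ sum to at most $2$. Thus $\norm{K(\mathbf 1_{E'}\varphi_n)}\leq4+o(1)$, uniformly in $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose the $\varphi_n$ with disjoint supports tending to infinity. Let $r=1.3$, so that $2e^{-1/2}<r<1+e^{-1}$, and put $\varphi=\sum_nr^{-n}\varphi_n$. This symbol is smooth, bounded and integrable. Since $\varphi\geq r^{-n}\varphi_n$ for every $n$, part (a) of Lemma~\ref{lma.cube} shows that $K(\varphi)$ is unbounded. Summing the estimates (b) gives (i). Applying (c) to the intersection of $E$ with the support of each $\varphi_n$, and taking the union of the resulting subsets, gives (ii).
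\end{proof}

\end{document}
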